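\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{exam}[equation]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{itemsep=2pt,topsep=4pt,label=\textup{(\alph*)}}

\newcommand{\KK}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Su}{\mathcal{S}_u}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\Poly}{\mathsf{poly}}
\newcommand{\irr}{\mathsf{irr}}
\newcommand{\sol}{\mathsf{sol}}
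\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{Cartan-free modules of arbitrary rank over Smith algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the composition factors, with multiplicities, of every module over a Smith algebra which is free of finite rank over $\KK[h]$. This extends to all ranks a rank one theorem of Futorny, Lopes and Mendon\c{c}a. In each rank we find exactly which multiplicities occur, the maximal length, and the Smith normal forms of the simple modules. We also classify the simple modules of all ranks in terms of irreducible connections on the projective line. Over $\CC$ this gives a parametrization by constant matrices up to simultaneous conjugation. The results apply in particular to $\mathfrak{sl}_2$.
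\newline\newline
\textbf{MSC Numbers (2020)}: Primary 16S30, 17B10; Secondary 34M40
\newline
\textbf{Keywords}: Smith algebra, $U(h)$-free module, composition series, irregular connection
\end{abstract}

\section{Introduction}

The algebras introduced by Smith in \cite{Sm} are deformations of $U(\mathfrak{sl}_2)$ in which the commutator of the root vectors $y$ and $x$ is a prescribed polynomial in the Cartan element $h$. Their central quotients are generalized Weyl algebras. By the work of Block \cite{Bl} and Bavula \cite{Ba}, their simple non-weight modules therefore correspond to simple modules over a localization. That correspondence does not single out the modules which are finitely generated over $\KK[h]$.

Modules which are free over a Cartan subalgebra were first studied by Nilsson \cite{Ni} and by Tan and Zhao \cite{TZ}. Futorny, Lopes and Mendon\c{c}a \cite{FLM} considered the category $\fU$ of modules over a Smith algebra which are $\KK[h]$-free of finite rank. They classified its objects of rank one, and their main theorem gives the composition factors of these objects with multiplicities. The rank one theory has since been extended to generalized Weyl algebras by Lopes and Nilsson \cite{LN}, and the simple torsion free $\mathfrak{sl}_2$-modules of rank one were described in \cite{GKM}.

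Less is known in higher rank. Families of simple modules of every rank appear in \cite{PT1,FLM,LN}. For $\mathfrak{sl}_2$, there are classifications of the simple modules of rank two and scalar type \cite{GNZ1}, and of the simple torsion free modules graded by a cyclic group whose order is the rank \cite{MX}. The work closest to ours is that of Grantcharov, Nguyen and Zhao \cite{GNZ2}, again for $\mathfrak{sl}_2$. They decide when a module with central character has a finite-dimensional quotient, compute socle filtrations for a family defined by Jordan blocks, and decide the simplicity of exponential modules.

In this paper we treat the whole of $\fU$, with no restriction on the algebra, the rank or the action of the center. Theorem~\ref{T:main} gives the composition factors of any object and their multiplicities. Theorem~\ref{T:range} says exactly which multiplicities occur in rank $n$, and Corollary~\ref{C:length} gives the optimal bound on the length. As applications, we find the Smith normal forms of all simple objects and the multiplicities in all exponential modules. Theorem~\ref{T:simple} and Corollary~\ref{C:stokes} then classify the simple objects of every rank. This classification is by connections or, over $\CC$, by irreducible systems of constant matrices; it is not a list of normal forms. Proposition~\ref{P:wild} shows that such a list would have to contain a list of all finite-dimensional simple modules over a free algebra.

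Several of our tools are borrowed. The spaces $T_\omega$ below are weight spaces of a Jacquet module in the sense of Casselman \cite{Ca}, and our flags are analogs of Levelt's filtrations \cite{Le}. Herrad\'on Cueto \cite{HC} studied the local data of a difference module along a $\ZZ$-orbit, and Lemma~\ref{L:mellin} is a version of his local Mellin transform. Formula \eqref{E:rank} combines the equality of rank and Euler characteristic due to Loeser and Sabbah \cite{LS} with the Euler characteristic formula in \cite[Chapter~2]{Ka}. We prove the versions that we need. Finiteness of the length by itself can be deduced from \cite{Ba}.

\paragraph{Notations and conventions.}\hfill

The field $\KK$ is algebraically closed of characteristic zero, $\NN=\ZZ_{\geq0}$ and $a_+=\max\{a,0\}$. As in \cite{FLM}, $\mathsf R_f$ is the multiset of roots of $f\in\KK[h]$, and $\Poly_X$ is the monic polynomial with multiset of roots $X$. Unions and cardinalities of multisets take multiplicities into account. We write $\alpha\preccurlyeq\beta$ if $\beta-\alpha\in\NN$, and $\alpha\prec\beta$ if moreover $\alpha\neq\beta$. The submultisets $X_{\prec\beta}$ and $X_{\succcurlyeq\beta}$ are defined accordingly, and $X_\omega$ is the part of $X$ lying in a coset $\omega\in\KK/\ZZ$.

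For a $\KK[h]$-module $W$, the generalized $\alpha$-eigenspace of $h$ is $W^\alpha$, and the rank of $W$ is the dimension of $\KK(h)\otimes_{\KK[h]}W$. The functor $W\mapsto W^\alpha$ is exact on torsion modules.

\section{The Smith algebra}

Let $u\in\KK[h]$ have degree $d\geq1$. The Smith algebra $\Su$ has generators $x,y,h$ and relations
\[
[h,y]=y,\qquad [h,x]=-x,\qquad [y,x]=u(h-1)-u(h).
\]
For $d=2$ it is isomorphic to $U(\mathfrak{sl}_2)$. We have $xf(h)=f(h+1)x$ and $yf(h)=f(h-1)y$, and the Casimir element $z=xy-u(h)=yx-u(h-1)$ is central. A module has \emph{central character} $C\in\KK$ if $z$ acts on it as $C$. Whenever $C$ is given, we put
\[
R=\mathsf R_{u+C},\qquad m_\alpha=\text{the multiplicity of $\alpha$ in $R$},
\]
and we let $\Gamma$ be the set of those $\beta\in R$ with $R_{\prec\beta}\neq\emptyset$.

By \cite{Sm}, the finite-dimensional simple modules with central character $C$ are the highest weight modules $L(\beta)$, $\beta\in\Gamma$. If $\hat\beta$ is the largest element of $R_{\prec\beta}$, the weights of $L(\beta)$ are $\hat\beta+1,\dots,\beta$, each with multiplicity one. Among these only $\beta$ lies in $R$. So, for $W$ finite dimensional with central character $C$,
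\begin{equation}\label{E:fd}
[W:L(\beta)]=\dim W^\beta\qquad(\beta\in\Gamma).
\end{equation}

For a submultiset $X\subseteq R$, let $A_C(X)=\KK[h]$ be the module with central character $C$ on which $xf(h)=\Poly_X(h)f(h+1)$. The main theorem of \cite[Section~3.4]{FLM} says that the composition factors of $A_C(X)$ are its socle and the $L(\beta)$, the latter with multiplicity
\[
\varphi_X(\beta)=\min\bigl\{|(R\setminus X)_{\prec\beta}|,\ |X_{\succcurlyeq\beta}|\bigr\}.
\]

To pass to higher rank we eliminate $y$ and invert $x$. Let $\B$ be the subalgebra generated by $h$ and $x$, a skew polynomial ring over $\KK[h]$, and let $\D=\B[x^{-1}]$. Let $\fP$ be the category of $\B$-modules which are $\KK[h]$-free of finite rank and on which $x$ is injective. In a basis of $M\in\fP$, the action on columns is $xv(h)=Q(h)v(h+1)$, with $\det Q\neq0$. We put
\[
X(M)=\mathsf R_{\det Q},
\]
which is the multiset of eigenvalues of $h$ on $M/xM$. The operator $x$ extends to a bijection of $V(M)=\KK(h)\otimes_{\KK[h]}M$, and $M\subseteq M[x^{-1}]\subseteq V(M)$. For $\mathfrak{sl}_2$, the next lemma should be compared with \cite{PT2}.

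\begin{lemma}\label{L:basic}
The category $\fU$ is isomorphic to the category of pairs $(M,z)$, where $M\in\fP$, $z\in\End_\B(M)$ and $(z+u(h))M\subseteq xM$. For every such pair, $z$ satisfies a nonzero polynomial over $\KK$.
\end{lemma}
\begin{proof}
Let $M\in\fU$ and suppose that $xv=0$ with $v\neq0$. Then $zy^jv=-u(h-1-j)y^jv$ for $j\in\NN$. The polynomials $u(h-1-j)$ are distinct, and $z$ has finitely many eigenvalues over $\KK(h)$. So there is a least $j\geq1$ with $y^jv=0$. But then
\[
0=xy\cdot y^{j-1}v=(u(h)-u(h-j))y^{j-1}v,
\]
which is impossible. Hence $M\in\fP$, and $(z+u(h))M=xyM\subseteq xM$.

Conversely, given a pair, $y=x^{-1}(z+u(h))$ preserves $M$ and satisfies $[h,y]=y$, $xy=z+u(h)$ and $yx=z+u(h-1)$. The same formula shows that the two notions of morphism agree.

Finally, the matrix $Z$ of $z$ satisfies $Z(h)Q(h)=Q(h)Z(h+1)$. The coefficients of its characteristic polynomial are thus invariant under $h\mapsto h+1$, so they are constant.
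\end{proof}

Let $\fU^C\subseteq\fU$ consist of the modules on which $z-C$ is nilpotent. By the lemma, every object of $\fU$ is a finite direct sum of objects of the categories $\fU^C$.

Since $xW^\alpha\subseteq W^{\alpha-1}$, the element $x$ is nilpotent on every finite-dimensional $\B$-module $W$. Hence a $\B$-submodule of $M\in\fP$ has full rank if and only if it contains some $x^kM$. Moreover, submodules of $M[x^{-1}]$ and subspaces of $V(M)$ are generated by their intersections with $M$. The three conditions in the next definition are therefore equivalent.

\begin{defn}
A nonzero $M\in\fP$ is \emph{generically simple} if all its nonzero $\B$-submodules have full rank; equivalently, if $V(M)$ has no proper nonzero $x$-stable $\KK(h)$-subspace; equivalently, if $M[x^{-1}]$ is a simple $\D$-module.
\end{defn}

\begin{lemma}\label{L:filt}
Every $M\in\fU^C$ has a finite filtration by $\Su$-submodules whose quotients are generically simple objects of $\fU$ with central character $C$.
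\end{lemma}
\begin{proof}
Let $M\neq0$. Take a nonzero $\B$-submodule of $\ker(z-C)$ of least rank, and let $V'$ be its $\KK(h)$-span. Then $xV'=V'$, so $M'=M\cap V'$ is stable under $y=x^{-1}(z+u(h))$. It is generically simple, it has central character $C$, and $M/M'$ is $\KK[h]$-free. Now use induction on the rank.
\end{proof}

\section{The category $\fU$ in arbitrary rank}

We first describe an object $M$ of $\fU$ by means of $M[x^{-1}]$ and a finite amount of linear algebra. The submodules and composition factors will then be read off from this description.

\subsection{Lattices and flags}

Let $\fN$ be the category of $\D$-modules isomorphic to $M[x^{-1}]$ for some $M\in\fP$. A \emph{lattice} in $N\in\fN$ is a finitely generated $\B$-submodule which generates $N$ over $\D$. Any two lattices satisfy $x^kM\subseteq M'\subseteq x^{-k}M$ for $k\gg0$. Thus all lattices lie in $\fP$ and have the rank of $N$.

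Let $M$ be a lattice in $N$. For $j\in\ZZ$, the operator $x^j$ induces a bijection
\[
(M/xM)^{\alpha+j}\longrightarrow(x^jM/x^{j+1}M)^\alpha,
\]
and for fixed $\alpha$ these spaces vanish for almost all $j$. It follows that $(N/x^kM)^\alpha$ is finite dimensional and, for $k\gg0$, independent of $k$ and of $M$. Call this space $J_\alpha$.

The operator $x$ gives a bijection $J_{\alpha+1}\to J_\alpha$ which carries $h-\alpha-1$ to $h-\alpha$. We use it to identify all the $J_\alpha$ with $\alpha\in\omega$. In this way each $\omega\in\KK/\ZZ$ yields a space $T_\omega=T_\omega(N)$ with a nilpotent operator $\nu$, which is $h-\alpha$ on $J_\alpha$. We have $\dim T_\omega=|X(M)_\omega|$. A $\D$-homomorphism maps each lattice into some lattice, so $T_\omega$ is a functor on $\fN$.

For $\alpha\in\omega$, let $F_\alpha(M)\subseteq T_\omega$ be the subspace $(M/x^kM)^\alpha$, $k\gg0$. For lattices $M'\subseteq M$ and $j\in\ZZ$, the construction gives
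\begin{equation}\label{E:F}
\begin{aligned}
F_\alpha(x^jM)&=F_{\alpha+j}(M), &\qquad (M/M')^\alpha&=F_\alpha(M)/F_\alpha(M'),\\
\dim F_\alpha(M)&=|X(M)_{\succcurlyeq\alpha}|, & (N/M)^\alpha&=T_\omega/F_\alpha(M).
\end{aligned}
\end{equation}
In particular, if $X(M)_\omega$ is supported in $\{\alpha,\dots,\alpha+k\}$, then $T_\omega=(M/x^{k+1}M)^\alpha$. So the number of Jordan blocks of $\nu$ on $T_\omega$ is at most the rank $n$ of $N$.

\begin{defn}
The \emph{type} of $N$ (or of $M$) at $\omega$ is the list $e_{\omega,1}\geq\dots\geq e_{\omega,n}\geq0$ of sizes of the Jordan blocks of $\nu$ on $T_\omega$. Explicitly, with $\alpha$ and $k$ as above, the $e_{\omega,i}$ are the orders of vanishing at $\alpha$ of the invariant factors of
\[
Q(h)Q(h+1)\cdots Q(h+k).
\]
\end{defn}

Let $(T_\omega)$ be any family of finite-dimensional spaces with a nilpotent operator $\nu$, almost all zero. A \emph{flag} in it is a family of $\nu$-stable subspaces $F_\alpha\subseteq T_{\alpha+\ZZ}$, $\alpha\in\KK$, such that $F_{\alpha+1}\subseteq F_\alpha$ and, for each $\alpha$ and $k\gg0$, $F_{\alpha+k}=0$ and $F_{\alpha-k}=T_{\alpha+\ZZ}$. A flag of $N$ is a flag in $(T_\omega(N))$.

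\begin{lemma}\label{L:flag}
The map $M\mapsto F(M)$ is a bijection from the lattices of $N$ to the flags of $N$. If $M\subseteq N$ and $M'\subseteq N'$ are lattices, then a $\D$-homomorphism $N\to N'$ maps $M$ into $M'$ if and only if it maps $F_\alpha(M)$ into $F_\alpha(M')$ for all $\alpha$.
\end{lemma}
\begin{proof}
Fix a lattice $M_0$ with flag $F^0$, and let $k\in\NN$. The lattices between $x^kM_0$ and $x^{-k}M_0$ correspond to the $\B$-submodules of $W=x^{-k}M_0/x^kM_0$. By \eqref{E:F}, $W^\alpha=F^0_{\alpha-k}/F^0_{\alpha+k}$. Here $h$ acts as $\alpha+\nu$, and $x\colon W^{\alpha+1}\to W^\alpha$ is induced by the identity of $T_{\alpha+\ZZ}$. So these lattices correspond bijectively to the flags with $F^0_{\alpha+k}\subseteq F_\alpha\subseteq F^0_{\alpha-k}$ for all $\alpha$. Every lattice and every flag satisfies these bounds for some $k$, which proves the first claim.

For the second, the induced map $M\to N'/M'$ factors through some $M/x^kM$. On the generalized $\alpha$-eigenspaces it is the map induced by $F_\alpha(M)\to T_{\alpha+\ZZ}(N')/F_\alpha(M')$. It vanishes if and only if all of these maps do.
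\end{proof}

\begin{prop}\label{P:equiv}
The functor $M\mapsto(M[x^{-1}],z,F(M))$ is an equivalence from $\fU$ to the category of triples $(N,z,F)$, where $N\in\fN$, $z\in\End_\D(N)$ and $F$ is a flag of $N$ with
\begin{equation}\label{E:adm}
(z+u(\alpha+\nu))F_\alpha\subseteq F_{\alpha+1}\qquad\text{for all }\alpha\in\KK.
\end{equation}
Morphisms of triples are the $\D$-homomorphisms which respect $z$ and the flags.
\end{prop}
\begin{proof}
Let $M$ be the lattice with flag $F$. Condition \eqref{E:adm} implies that $zF_\alpha\subseteq F_\alpha$, so that $zM\subseteq M$. It then says exactly that $z+u(h)$ vanishes on $M/xM=\bigoplus_\alpha F_\alpha/F_{\alpha+1}$. Now apply Lemmas~\ref{L:basic} and~\ref{L:flag}.
\end{proof}

For $z=C$, condition \eqref{E:adm} reads $\nu^{m_\alpha}F_\alpha\subseteq F_{\alpha+1}$. We call a flag with this property a \emph{$C$-flag}.

\subsection{The submodule structure}

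Iterating the defining condition, we see that every $C$-flag satisfies
\[
F_\alpha\supseteq F^\star_\alpha:=\nu^{|R_{\prec\alpha}|}\,T_{\alpha+\ZZ}\qquad(\alpha\in\KK).
\]
Since $F_{\alpha+k}=0$ for $k\gg0$, a $C$-flag can only exist if
\begin{equation}\label{E:bound}
e_{\omega,1}\leq|R_\omega|\qquad\text{for all }\omega\in\KK/\ZZ.
\end{equation}
Conversely, if $N$ satisfies \eqref{E:bound}, then $F^\star$ is a $C$-flag, and so it is the smallest one. We denote the corresponding object of $\fU$ by $S_C(N)$.

For $M\in\fU$ with central character $C$, put $M^\star=S_C(M[x^{-1}])\subseteq M$ and
\begin{equation}\label{E:phi}
\varphi_M(\beta)=\dim F_\beta(M)/F_\beta^\star=|X(M)_{\succcurlyeq\beta}|-\sum_i\bigl(e_{\beta+\ZZ,i}-|R_{\prec\beta}|\bigr)_+\qquad(\beta\in\Gamma).
\end{equation}

\begin{prop}\label{P:star}
Let $M\in\fU$ have central character $C$.
\begin{enumerate}
\item $M^\star$ is the smallest submodule of finite codimension in $M$, and $[M/M^\star:L(\beta)]=\varphi_M(\beta)$.
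\item If $M$ is generically simple, then $M^\star$ is simple and is the socle of $M$.
\item $M^\star=x^kM+y^kM$ for every $k\geq1$ which exceeds all integer differences of elements of $R$.
\end{enumerate}
\end{prop}
\begin{proof}
A submodule of finite codimension is a lattice, and its flag is a $C$-flag. So it contains $M^\star$, by Lemma~\ref{L:flag}. The multiplicities follow from \eqref{E:fd} and \eqref{E:F}. If $M$ is generically simple, then all its nonzero submodules have finite codimension, and (b) follows.

For (c), write $F=F(M)$ and $N=M[x^{-1}]$. On $N$ we have $y^k=\prod_{j=1}^k(u(h-j)+C)\cdot x^{-k}$. Hence the $\alpha$-component of $(x^kM+y^kM)/x^kM\subseteq N/x^kM$ is $G_\alpha/F_{\alpha+k}$, where
\[
G_\alpha=\nu^{m_{\alpha-1}+\dots+m_{\alpha-k}}F_{\alpha-k}+F_{\alpha+k}\subseteq F_\alpha.
\]
It suffices to show that $G_\alpha=F_\alpha^\star$. Note that $F_\alpha=0$ if $R_{\succcurlyeq\alpha}=\emptyset$, and that $F_\alpha=F^\star_\alpha=T_{\alpha+\ZZ}$ if $R_{\prec\alpha}=\emptyset$. So we may assume that $R_{\succcurlyeq\alpha}\neq\emptyset$. Then $R_{\prec\alpha-k}=\emptyset$, and the first summand of $G_\alpha$ is $F_\alpha^\star$. If $R_{\prec\alpha}=\emptyset$, this summand is the whole space. Otherwise $R_{\succcurlyeq\alpha+k}=\emptyset$, and the second summand is zero.
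\end{proof}

\begin{cor}\label{C:simple}
An object $M$ of $\fU^C$ is simple if and only if it is generically simple and $\varphi_M=0$. The map $N\mapsto S_C(N)$ is a rank preserving bijection between the isomorphism classes of simple $\D$-modules in $\fN$ satisfying \eqref{E:bound} and those of simple modules in $\fU^C$.
\end{cor}
\begin{proof}
By Lemma~\ref{L:filt}, a simple object of $\fU^C$ is generically simple, and a generically simple one has central character $C$. The rest is Proposition~\ref{P:star}; the inverse map is $M\mapsto M[x^{-1}]$.
\end{proof}

\begin{exam}\label{X:one}
For $M=A_C(X)$ we have $T_\omega=\KK[\nu]/(\nu^{|X_\omega|})$, and the flag is $F^X_\alpha=\nu^{|X_{\prec\alpha}|}T_{\alpha+\ZZ}$. Since
\[
|X_{\beta+\ZZ}|-|R_{\prec\beta}|=|X_{\succcurlyeq\beta}|-|(R\setminus X)_{\prec\beta}|,
\]
we get $\varphi_M=\varphi_X$, and we recover the formula of \cite{FLM}. Every $C$-flag in a family of cyclic $\KK[\nu]$-modules is of the form $F^X$: give $\alpha$ the multiplicity $\dim F_\alpha/F_{\alpha+1}\leq m_\alpha$ in $X$.
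\end{exam}

\subsection{Composition series}

We can now give the multiplicity formula. It is stated in the Grothendieck group of $\Su$-modules of finite length, which is free on the classes of simple modules.

\begin{thm}\label{T:main}
Let $M\in\fU^C$ have rank $n$. The $\D$-module $M[x^{-1}]$ has finite length $l\leq n$; let $N_1,\dots,N_l$ be its composition factors. Then $M$ has finite length, and
\[
[M]=\sum_{j=1}^l[S_C(N_j)]+\sum_{\beta\in\Gamma}\Bigl(|X(M)_{\succcurlyeq\beta}|-\sum_{j=1}^l\sum_i\bigl(e_{\beta+\ZZ,i}(N_j)-|R_{\prec\beta}|\bigr)_+\Bigr)[L(\beta)].
\]
\end{thm}
\begin{proof}
Let $M_1,\dots,M_l$ be the quotients of a filtration as in Lemma~\ref{L:filt}. Localization is exact, so the $M_j[x^{-1}]$ are the composition factors $N_j$. By Proposition~\ref{P:star},
\[
[M_j]=[S_C(N_j)]+\sum_{\beta\in\Gamma}\varphi_{M_j}(\beta)[L(\beta)].
\]
In a basis adapted to the filtration, $Q$ is block triangular. Hence $X(M)$ is the union of the $X(M_j)$, and the result follows by summing \eqref{E:phi} over $j$.
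\end{proof}

To see which multiplicities occur we need generically simple modules of prescribed type. Our matrices resemble those of \cite{PT1}, and the proof adapts Perron's irreducibility criterion for polynomials.

\begin{lemma}\label{L:exist}
Let $n\geq1$, and for each $\omega$ let $e_{\omega,1}\geq\dots\geq e_{\omega,n}\geq0$ be integers, almost all zero. Then some simple $\D$-module in $\fN$ has rank $n$ and this type.
\end{lemma}
\begin{proof}
Choose $\alpha_\omega\in\omega$ and put $q_i=\prod_\omega(h-\alpha_\omega)^{e_{\omega,i}}$. It suffices to find a generically simple $M\in\fP$ of rank $n$ with $M/xM\simeq\bigoplus_i\KK[h]/(q_i)$, since then $T_\omega=(M/xM)^{\alpha_\omega}$. For $n=1$ take $Q=q_1$.

For $n\geq2$, put $\pi=\prod_{i<n}q_i(h+n-1-i)$ and take $f\in\KK[h]$ with $\deg f>\deg\pi$. Let $M$ have basis $v_1,\dots,v_n$ and action
\[
xv_i=q_iv_{i+1}\quad(i<n),\qquad xv_n=q_n(v_1+fv_n).
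\]
As $v_2,\dots,v_n,v_1+fv_n$ is a basis, $M/xM$ is as required. Let $\mathcal K=\KK(h)\otimes_{\KK[h]}\B$, a skew polynomial ring in $x$ over a field. Since $x^{n-1}v_1=\pi v_n$, we have $V(M)\simeq\mathcal K/\mathcal KP$, where
\[
P=x^n-c_1x^{n-1}-c_0,\qquad c_0=\pi(h+1)q_n,\qquad c_1=c_0f/\pi.
\]
Thus $\deg c_1>\deg c_0\geq0$.

Suppose that $V'$ is a proper nonzero $x$-stable subspace of $V(M)$. Then $P=P_1P_2$, with $P_1,P_2$ monic of positive degree in $x$, $V'\simeq\mathcal K/\mathcal KP_1$ and $V(M)/V'\simeq\mathcal K/\mathcal KP_2$. A change of basis replaces the matrix $Q$ of $x$ by $U(h)^{-1}Q(h)U(h+1)$, so it preserves $\deg\det Q$. Compare the companion matrices of $P_1$ and $P_2$ with the polynomial matrices of $x$ on $M\cap V'$ and $M/(M\cap V')$. This shows that the constant terms of $P_1$ and $P_2$ have degree $\geq0$ in $h$.

For nonzero $P'\in\mathcal K$, expand the coefficients at $h=\infty$, and let $\overline{P'}\in\KK[x]$ be the coefficient of the highest power of $h$ that occurs. The shift $h\mapsto h+1$ preserves leading terms, so $\overline P=\overline{P_1}\,\overline{P_2}$. Now $\overline P$ is a scalar multiple of $x^{n-1}$. Hence $\overline{P_1}$ and $\overline{P_2}$ are monomials, and for one index $i$ we have $\deg_x\overline{P_i}=\deg_xP_i$. As $P_i$ is monic, its constant term then has negative degree in $h$, a contradiction.
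\end{proof}

\begin{thm}\label{T:range}
For $n\geq1$ and $\psi\colon\Gamma\to\NN$, the following are equivalent:
\begin{enumerate}
\item some $M\in\fU^C$ of rank $n$ has $[M:L(\beta)]=\psi(\beta)$ for all $\beta\in\Gamma$;
\item some generically simple $M\in\fU^C$ of rank $n$ has these multiplicities;
\item $\psi=\varphi_{X_1}+\dots+\varphi_{X_n}$ for some submultisets $X_1,\dots,X_n$ of $R$.
\end{enumerate}
\end{thm}
\begin{proof}
Assume (c). By Lemma~\ref{L:exist}, the $C$-flag $F^{X_1}\oplus\dots\oplus F^{X_n}$ is isomorphic to a flag of some simple $N\in\fN$ of rank $n$. The corresponding module $M$ is generically simple, and $\varphi_M=\psi$ by \eqref{E:phi} and Example~\ref{X:one}. This gives (b), which implies (a).

Assume (a). By Lemma~\ref{L:filt} we may suppose that $M$ is generically simple, so that $\psi=\varphi_M$. Write $T_\omega=T^1_\omega\oplus\dots\oplus T^n_\omega$ with cyclic, possibly zero, summands. For $\alpha\in\omega$, let $F^i_\alpha$ be the projection to $T^i_\omega$ of $F_\alpha(M)\cap(T^1_\omega\oplus\dots\oplus T^i_\omega)$. Each $F^i$ is a $C$-flag, so $F^i=F^{X_i}$ for some $X_i\subseteq R$. We have $\dim F_\alpha(M)=\sum_i\dim F^i_\alpha$ and, for all $k$, $\dim\nu^kT_\omega=\sum_i\dim\nu^kT^i_\omega$. Therefore $\varphi_M=\sum_i\varphi_{X_i}$.
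\end{proof}

\begin{cor}\label{C:length}
Put $b_C=\sum_{\beta\in\Gamma}\min\{|R_{\prec\beta}|,|R_{\succcurlyeq\beta}|\}$. The maximal length of a module of rank $n$ in $\fU^C$ is exactly $n(1+b_C)$. Among generically simple modules it is exactly $1+nb_C$. Every module of rank $n$ in $\fU$ has length at most
\[
n\bigl(1+\lfloor d^2/4\rfloor\bigr),
\]
and for $u=h(h-1)\cdots(h-d+1)$ this bound is attained for every $n$.
\end{cor}
\begin{proof}
Let $\beta\in\Gamma$, $m=|R_{\beta+\ZZ}|$ and $r=|R_{\prec\beta}|$. Clearly $\varphi_X(\beta)\leq\min\{r,m-r\}$ for all $X$. If each $X_\omega$ consists of the $\lfloor|R_\omega|/2\rfloor$ largest elements of $R_\omega$, then, for all $\beta$ at once,
\[
\varphi_X(\beta)=\min\{r,\lceil m/2\rceil,m-r,\lfloor m/2\rfloor\}=\min\{r,m-r\}.
\]
The first two claims follow from Theorems~\ref{T:main} and~\ref{T:range}, the first maximum being attained by $A_C(X)^{\oplus n}$. Distinct $\beta$ in one coset give distinct $r$, and $\sum_{r=1}^{m-1}\min\{r,m-r\}=\lfloor m^2/4\rfloor$. So $b_C\leq\lfloor d^2/4\rfloor$, with equality if $R=\{0,\dots,d-1\}$.
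\end{proof}

The Smith normal form of $Q$ is a basic invariant in \cite{GNZ1,GNZ2}. We can say which normal forms belong to simple modules.

\begin{cor}
Monic polynomials $q_n\mid\dots\mid q_1$ are the invariant factors of $Q$ for some simple module of rank $n$ in $\fU^C$ if and only if each $q_i$ equals $\Poly_{X_i}$, where $X_i\subseteq R$ and $A_C(X_i)$ is simple.
\end{cor}
\begin{proof}
We have $\varphi_X=0$ if and only if each $X_\omega$ consists of the $|X_\omega|$ smallest elements of $R_\omega$. The flag of a simple module $M$ is $F^\star=\bigoplus_iF^{X_i}$, where $X_i$ is the multiset of this kind with $|(X_i)_\omega|=e_{\omega,i}$. Hence $M/xM\simeq\bigoplus_i\KK[h]/(\Poly_{X_i})$. By Lemma~\ref{L:exist} and Corollary~\ref{C:simple}, every type satisfying \eqref{E:bound} occurs.
\end{proof}

\begin{exam}
In Theorem~\ref{T:main}, the types of the $N_j$ cannot be replaced by the type of $M$. Let $u+C=h(h-1)$, and define $M$, with central character $C$, by
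\[
Q(h)=\begin{bmatrix}h-1&1\\0&2h\end{bmatrix},\qquad\text{so that}\qquad Q(h)Q(h+1)=\begin{bmatrix}h(h-1)&3h+1\\0&4h(h+1)\end{bmatrix}.
\]
The type at $\ZZ$ is $(2,0)$, so $\varphi_M=0$. By Lemma~\ref{L:exist}, some simple module of rank two has a flag isomorphic to $F(M)$. Yet $M$ contains $A_C(\{1\})$, and so it has $L(1)$ as a composition factor.
\end{exam}

\subsection{The exponential modules}

Let $p\in\KK[t]$ have degree $n\geq1$, and let $\lambda\in R$ and $X\subseteq R\setminus\{\lambda\}$. The exponential module $\E=\E(p,C,\lambda,X)$ is the space $\KK[t]e^p$ with $h=\partial t+\lambda$, $x=\Poly_X(h)\partial$ and $z=C$, where $\partial=d/dt$. It is shown in \cite[Section~2]{FLM} that $\E$ is $\KK[h]$-free of rank $n$, and a sufficient condition for simplicity is given there for $X=R\setminus\{\lambda\}$. For $\mathfrak{sl}_2$, simplicity criteria were obtained in \cite{GNZ2}.

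\begin{prop}
The module $\E$ has a simple socle of rank $n$, and
\[
[\E:L(\beta)]=\varphi_X(\beta)+(n-1)\varphi_{X\cup\{\lambda\}}(\beta)\qquad(\beta\in\Gamma).
\]
In particular, for $n\geq2$, $\E$ is simple if and only if both $A_C(X)$ and $A_C(X\cup\{\lambda\})$ are simple.
\end{prop}
\begin{proof}
Let $V'\neq0$ be an $x$-stable subspace of $V(\E)$. Then $\partial=\Poly_X(h)^{-1}x$ is bijective on $V'$, so $V'$ is also stable under $t=\partial^{-1}(h-\lambda)$. As $\KK[t]e^p$ is a simple module over the Weyl algebra, $V'\supseteq\E$. Hence $\E$ is generically simple.

The operator $\partial$ raises the degree in $t$ by exactly $n-1$. So $\E/\partial\E$ has dimension $n-1$, and $h$ acts on it as $\lambda$. Then $h$ acts on $\partial^j\E/\partial^{j+1}\E$ as $\lambda-j$, and $\E/\partial^k\E$ is a direct sum of $n-1$ copies of $\KK[h]/\bigl(\prod_{j=0}^{k-1}(h+j-\lambda)\bigr)$. Also $x^k=\prod_{j=0}^{k-1}\Poly_X(h+j)\cdot\partial^k$. It follows that $\E/x^k\E\simeq M/x^kM$ over $\KK[h]$ for all $k$, where
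\[
M=A_C(X)\oplus A_C(X\cup\{\lambda\})^{\oplus(n-1)}.
\]
Thus $X(\E)=X(M)$ and the types agree. So $\varphi_\E=\varphi_M$, and Proposition~\ref{P:star} applies.
\end{proof}

\section{The simple modules in $\fU$}

By Corollary~\ref{C:simple}, it remains to classify the simple $\D$-modules in $\fN$ and to find their type and rank. For this we view $\D$ as the ring of differential operators on $\KK[x^{\pm1}]$, with $h=-x\,d/dx$.

\subsection{Classification by connections}

A \emph{connection} is a finite-dimensional $\KK(x)$-space $E$ with a $\KK$-linear operator $h$ such that $h(fv)=fhv-xf'v$ for $f\in\KK(x)$. For $\xi\in\KK\cup\{\infty\}$, let $E_\xi$ be its extension to $\KK((\tau))$, where $\tau=x-\xi$, or $\tau=x^{-1}$ if $\xi=\infty$. For $\xi\in\KK^\times$ put
\[
\sol_\xi(E)=\dim\Hom_\D\bigl(E,\KK((x-\xi))\bigr).
\]
This equals $\dim E$ except at finitely many points, called \emph{singular}. We use two standard facts from the formal theory; see \cite[Chapter~3]{PSi} and \cite[Chapters~III and~IV]{Ma}.

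\begin{enumerate}[label=\textup{(D\arabic*)}]
\item Let $\xi\in\{0,\infty\}$. A connection over $\KK((\tau))$ is \emph{regular} if it is spanned by an $h$-stable finitely generated $\KK[[\tau]]$-submodule. There is a unique decomposition $E_\xi=E_\xi^\reg\oplus E_\xi'$ such that $E_\xi^\reg$ is regular and $E'_\xi$ has no nonzero regular subquotient. Moreover, $E_0^\reg$ is a direct sum of \emph{blocks} $\KK((x))\otimes_\KK\KK[h]/(h-\alpha)^e$, whose \emph{classes} $\alpha+\ZZ$ and \emph{sizes} $e$ are uniquely determined.
\item Let $E=\KK(x)\otimes_{\KK[x]}\D/\D P$, where $P=\sum_{i=0}^rc_i(x)h^i$, $c_i\in\KK[x]$ and $c_r\neq0$. By the Newton polygon, $E_\infty^\reg=0$ if and only if $\deg c_0>\deg c_i$ for all $i>0$. The \emph{irregularities} of $E$, that is, the sums of its slopes at each point, are
\begin{gather*}
\irr_\infty=\max_i\deg c_i-\deg c_r,\qquad \irr_0=\ord_0c_r-\min_i\ord_0c_i,\\
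\irr_\xi=\max_i(i-\ord_\xi c_i)-(r-\ord_\xi c_r)\qquad(\xi\in\KK^\times).
\end{gather*}
\end{enumerate}

\begin{lemma}\label{L:mellin}
Let $N\in\fN$. Then $E=\KK(x)\otimes_{\KK[x]}N$ is a connection with $E_\infty^\reg=0$. The sizes of the blocks of class $\omega$ in $E_0^\reg$ are the nonzero numbers $e_{\omega,i}(N)$.
\end{lemma}
\begin{proof}
Let $M$ be a lattice in $N$. As $M$ is noetherian over $\KK[h]$, each of its elements is killed by an operator of the form $x^k+\sum_{j<k}f_j(h)x^j$. So $E$ is a quotient of a finite direct sum of connections defined by such operators, and the first claim follows from (D2).

By flatness, $x$ is injective on $\widehat M=\KK[[x]]\otimes_{\KK[x]}M$. Thus $\widehat M\subseteq\widehat M[x^{-1}]=E_0$, and $E_0/x^k\widehat M=N/x^kM$ for all $k$. The intersection $I=\bigcap_kx^k\widehat M$ is an $h$-stable $\KK((x))$-subspace of $E_0$. The module $\Lambda=\widehat M/I$ is $x$-adically separated, and $\Lambda/x\Lambda=M/xM$ is finite dimensional. Since $\KK[[x]]$ is complete, $\Lambda$ is finitely generated over it. Hence $E_0/I$ is regular, and $I\supseteq E_0'$.

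On the other hand, $M$ is finitely generated over $\KK[h]$. So the projection of $\widehat M$ to $E_0^\reg$ lies in an $h$-stable finitely generated $\KK[[x]]$-module, and $I$ projects to zero. We conclude that $I=E'_0$ and $N/x^kM\simeq E_0^\reg/x^k\Lambda$.

For $k\gg0$, the space $(E_0^\reg/x^k\Lambda)^\alpha$ is unchanged if $\Lambda$ is replaced by another $h$-stable finitely generated $\KK[[x]]$-module spanning $E_0^\reg$. We may thus compute it one block at a time. A block $\KK((x))\otimes U$, with $U=\KK[h]/(h-\alpha)^e$, contributes $\bigoplus_{j<k}x^j\otimes U$ to the quotient. On $x^j\otimes U$ the operator $h$ has a single Jordan block, of size $e$ and eigenvalue $\alpha-j$. This proves the second claim.
\end{proof}

For $\xi\in\KK^\times$, let $\delta_\xi=\D/\D(x-\xi)$. This is $\KK[h]$ with $xf(h)=\xi f(h+1)$. It is a simple $\D$-module in $\fN$, of rank one, with all $T_\omega=0$. We call $S_C(\delta_\xi)$ a \emph{Whittaker module}.

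\begin{thm}\label{T:simple}
The functor $M\mapsto\KK(x)\otimes_{\KK[x]}M$ gives a bijection from the isomorphism classes of simple modules in $\fU^C$, other than the Whittaker modules $S_C(\delta_\xi)$, to the isomorphism classes of irreducible connections $E$ such that
\begin{enumerate}
\item $E_\infty^\reg=0$, and
\item for every $\omega$, the blocks of class $\omega$ in $E_0^\reg$ have size at most $|R_\omega|$.
\end{enumerate}
The module corresponding to $E$ has rank
\begin{equation}\label{E:rank}
n=\irr_0(E)+\irr_\infty(E)+\sum_{\xi\in\KK^\times}\bigl(\irr_\xi(E)+\dim E-\sol_\xi(E)\bigr).
\end{equation}
\end{thm}
\begin{proof}
Let $N\in\fN$ be simple. If $N$ has $\KK[x]$-torsion, then it contains an eigenvector of $x$, so $N\simeq\delta_\xi$ for a unique $\xi$. Otherwise $N$ embeds in $E=\KK(x)\otimes N$, and every nonzero $\D$-submodule of $E$ meets $N$, hence contains it. So $E$ is irreducible and determines $N$. By Lemma~\ref{L:mellin}, $E$ satisfies (a), and (b) is equivalent to \eqref{E:bound}.

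Conversely, let $E$ be irreducible and satisfy (a), and let $0\neq v\in E$. By (D2), $v$ is killed by an element of $\B$ which is monic in $x$. Hence $\B v$ is finitely generated over $\KK[h]$. Its $\KK[h]$-torsion is a finite-dimensional $\B$-module on which $x$ is both nilpotent and injective, so it is zero. Thus $\B v\in\fP$. A nonzero $\B$-submodule of $\B v$ of least rank is generically simple. Its localization is a simple $N\in\fN$, and $\KK(x)\otimes N=E$ because $E$ is irreducible. Together with Corollary~\ref{C:simple}, this establishes the bijection.

We now compute the rank $n$ of $N$. Let $r=\dim E$ and $0\neq v\in N$. Let $P=\sum_{i=0}^rc_i(x)h^i$ kill $v$, where the $c_i\in\KK[x]$ do not all vanish at $0$. Then $c_r\neq0$, and $N'=\D/\D P$ maps onto $N$ with a $\KK[x]$-torsion kernel. This kernel is noetherian, and every nonzero torsion module contains some $\delta_\xi$. So the kernel has a composition series with factors $\delta_\xi$, say $k_\xi$ of them for each $\xi\in\KK^\times$. The rank of $N'$ is the degree of $P$ in $x$, which is $\irr_\infty+\deg c_r$. Since $\ord_0c_r=\irr_0$, we obtain
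\begin{equation}\label{E:rank2}
n=\irr_0+\irr_\infty+\sum_{\xi\in\KK^\times}(\ord_\xi c_r-k_\xi).
\end{equation}

Fix $\xi\in\KK^\times$. For a $\D$-module $W$, let $\iota(W)$ be the dimension of the cokernel of $x-\xi$ on $W$ minus that of its kernel. This is additive in exact sequences. Directly, $\iota(\delta_\xi)=-1$ and $\iota(\delta_\eta)=0$ for $\eta\neq\xi$. Hence $\iota(N')=\iota(N)-k_\xi$.

By Taylor's formula, the dual of $N/(x-\xi)N$ is $\Hom_\D(N,\KK[[x-\xi]])$. Being simple and torsion free, $N$ has no nonzero map to $\KK((x-\xi))/\KK[[x-\xi]]$. Therefore $\iota(N)=\sol_\xi(E)$.

By the snake lemma, $x-\xi$ on $N'$ has the same kernel and cokernel as right multiplication by $P$ on $\D/(x-\xi)\D=\KK[h]$. Here right multiplication by $x-\xi$ sends $f(h)$ to $\xi(f(h-1)-f(h))$. Put $o_i=\ord_\xi c_i$ and $\mu=\max_i(i-o_i)$. For $c_i\neq0$ and $j\geq o_i$, the leading term of $h^j\cdot c_i(x)h^i$ is
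\[
a_i\,j(j-1)\cdots(j-o_i+1)\,h^{j+i-o_i},
\]
with $a_i\neq0$ independent of $j$. The indices with $i-o_i=\mu$ have distinct $o_i$, so $h^j\cdot P$ has degree exactly $j+\mu$ for all large $j$. Hence $\iota(N')=\mu=\irr_\xi+r-\ord_\xi c_r$.

Combining these values gives $\ord_\xi c_r-k_\xi=\irr_\xi+r-\sol_\xi$, which turns \eqref{E:rank2} into \eqref{E:rank}.
\end{proof}

\subsection{Classification by constant matrices}

Over $\CC$, connections are classified by Stokes data, which we recall from \cite[Section~1]{PSa}. Let $\mathcal Q=\bigcup_{m\geq1}\tau^{-1/m}\CC[\tau^{-1/m}]$, and let $\rho$ act on $\mathcal Q$ by $\tau^a\mapsto\exp(2\pi ia)\tau^a$. A \emph{local datum} on a finite-dimensional space $W$ consists of:
\begin{itemize}
\item a decomposition $W=\bigoplus_{q\in\mathcal Q}W_q$;
\item a map $\gamma\in\mathrm{GL}(W)$ with $\gamma W_q=W_{\rho q}$;
\item for each $\theta\in[0,2\pi)$, a map $\mathrm{St}_\theta\in1+\bigoplus\Hom(W_q,W_{q'})$, the sum being over the pairs $q\neq q'$ for which $\exp\int(q-q')\,d\tau/\tau$ has maximal descent as $\tau\to0$ with argument $\theta$.
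\end{itemize}
Only finitely many directions $\theta_1<\dots<\theta_k$ contribute, and $\gamma\,\mathrm{St}_{\theta_k}\cdots\mathrm{St}_{\theta_1}$ is the \emph{monodromy} of the datum.

For each finite set $\Sigma\subset\CC\cup\{\infty\}$ containing $0$ and $\infty$, fix an ordering and a system of paths as in \cite[Section~1.4]{PSa}. A \emph{Stokes datum on $\Sigma$} is a space $W$ with a local datum $(W_{\xi,q},\gamma_\xi,\mathrm{St}_{\xi,\theta})$ for each $\xi\in\Sigma$, such that the ordered product of the monodromies is $1$. (The links of \cite{PSa} have been used to identify all the spaces with $W$.) The datum is \emph{irreducible} if $W\neq0$ and no proper nonzero subspace is compatible with all the decompositions and stable under all the maps.

The Riemann--Hilbert--Birkhoff correspondence is an equivalence between connections with no singular point outside $\Sigma$ and Stokes data on $\Sigma$; see \cite[Chapter~IV]{Ma} and \cite[Section~1.3 and Theorem~1.7]{PSa}. The pair $((W_{\xi,q})_q,\gamma_\xi)$ is the formal solution space of $E_\xi$ with its formal monodromy \cite[Section~1.2]{PSa}. In particular, $W_{\xi,0}$ corresponds to the regular part, and
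\begin{equation}\label{E:dict}
\irr_\xi=\sum_{q\neq0}(\deg_{\tau^{-1}}q)\dim W_{\xi,q},\qquad \sol_\xi=\dim\ker\bigl((\gamma_\xi-1)|_{W_{\xi,0}}\bigr).
\end{equation}

\begin{cor}\label{C:stokes}
Let $\KK=\CC$. Up to isomorphism, the simple modules in $\fU^C$ other than the $S_C(\delta_\xi)$ correspond bijectively to the pairs formed by a set $\Sigma$ and an isomorphism class of irreducible Stokes data on $\Sigma$ such that
\[
W_{\infty,0}=0,\qquad \prod_{\alpha\in R}\bigl(\gamma_0-\exp(2\pi i\alpha)\bigr)\,W_{0,0}=0,
\]
and $\sol_\xi<\dim W$ for all $\xi\in\Sigma\setminus\{0,\infty\}$. The rank is given by \eqref{E:rank} and \eqref{E:dict}.
\end{cor}
\begin{proof}
A block of class $\alpha+\ZZ$ and size $e$ corresponds to a Jordan block of $\gamma_0$ of size $e$ and eigenvalue $\exp(2\pi i\alpha)$. So the displayed conditions are (a) and (b) of Theorem~\ref{T:simple}. The last condition says that $\Sigma\setminus\{0,\infty\}$ is exactly the set of singular points in $\CC^\times$.
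\end{proof}

We return to an arbitrary $\KK$, and show that a problem of simultaneous conjugation cannot be avoided. The proof uses the familiar degree argument for subsystems of a Fuchsian system.

\begin{prop}\label{P:wild}
For all $u$ and $C$, there is an explicit injection from the isomorphism classes of finite-dimensional simple modules over the free algebra $\KK\langle a,b\rangle$ to those of simple modules in $\fU^C$. It sends modules of dimension $m$ to modules of rank at most $20m$.
\end{prop}
\begin{proof}
Let $U$ be any $\KK\langle a,b\rangle$-module of finite dimension $m$. Let $A_1,\dots,A_8$ be the following operators on $W=U\oplus U$, in a fixed order:
\[
\pm\begin{bmatrix}0&0\\1&0\end{bmatrix},\qquad \pm\begin{bmatrix}0&c\\0&0\end{bmatrix}\quad(c=1,a,b).
\]
They are nilpotent and their sum is zero. Let $E(U)=\KK(x)\otimes W$ be the connection on which $-x^{-1}h$ acts as $d/dx+\sum_jA_j/(x-j)$.

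We claim that every subconnection is $E(U')$ for a submodule $U'\subseteq U$. The top exterior power of a subconnection of dimension $k\geq1$ is spanned by some $w\in\KK[x]\otimes\bigwedge^kW$ with coprime coordinates. Letting the $A_j$ act as derivations, we have
\[
w'+\sum_j\frac{A_jw}{x-j}=fw\qquad\text{for some }f\in\KK(x).
\]
Since $w$ has no zeros, the poles of $f$ in $\KK$ are simple and lie among $1,\dots,8$. The residue at $j$ is an eigenvalue of $A_j$, hence zero. So $f$ is a polynomial, and comparing degrees gives $f=0$. As $\sum_jA_j=0$, the coefficient of $x^{\deg w-1}$ in the expansion at infinity now shows that $w$ is constant. The subconnection is therefore $\KK(x)\otimes W'$ for a subspace $W'\subseteq W$. Taking residues, $W'$ is stable under all $A_j$, so $W'=U'\oplus U'$ for a submodule $U'$. This proves the claim.

Thus $E(U)$ is irreducible when $U$ is simple. Applying the claim to the graph of an isomorphism $E(U_1)\to E(U_2)$, inside $E(U_1\oplus U_2)$, shows that $U_1\simeq U_2$. Both properties persist if we twist by $\exp(x+x^{-1})$, that is, add the scalar $1-x^{-2}$ to $-x^{-1}h$. Since $E(U)$ is regular at every point, the twisted connection has no regular part at $0$ or $\infty$, has $\irr_0=\irr_\infty=2m$, and has $\irr_\xi=0$ elsewhere. By Theorem~\ref{T:simple}, it defines a simple module in $\fU^C$ of rank at most $4m+8\cdot2m$.
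\end{proof}

\end{document}
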